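# On plane algebraic curves and their boundary manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb{CP}^2$ be a reduced curve of degree $d$, with arbitrary singularities. From its braid monodromy we compute the fundamental group of its boundary manifold, the map from this group to the group of the exterior, and the kernel of this map. Such a description was known for unions of lines. The kernel is normally generated by $(d-1)^2-\mu(C)$ elements, where $\mu(C)$ is the total Milnor number, and every line arrangement attains this bound. We also describe the affine complement as a quotient of its boundary manifold, and show that the inclusion map does not determine the embedded topology of a curve.

## 1. Introduction

A reduced curve $C\subset\mathbb{CP}^2$ divides the plane into two compact pieces, a regular neighborhood and the *exterior* $E_C$. Their common boundary $B_C$ is the *boundary manifold*. It is a graph manifold determined by the combinatorics of $C$. The exterior, as Zariski discovered, is not combinatorially determined. The homomorphism
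$$\iota_*:\pi_1(B_C)\longrightarrow\pi_1(E_C)$$
is the analogue for curves of the peripheral structure of a link. It is onto by the Lefschetz theorem, see [Di]. The problem is to compute it and to find its kernel.

This has been done for unions of lines. E. Hironaka [Hi] showed that the complement of a complexified real arrangement is obtained, up to homotopy, by collapsing a copy of the incidence graph in the affine boundary manifold. She also explained why her construction fails for complex arrangements and for general curves. V. Florens, B. Guerville-Ballé and M. A. Marco Buzunariz [FGM] computed $\iota_*$ and its kernel for all complex line arrangements, and their result led to the linking invariants of [AFG, Gu, Ro]. K. Adiprasito [Ad] extended Hironaka's quotient description to a class of subspace arrangements containing the complex ones, without a formula for the graph.

For general curves, braid monodromy gives the homotopy type of the affine complement [Li] and a handle decomposition of it [Su]. Homological linking invariants were introduced in [GM]. To our knowledge, $\iota_*$ and its kernel had not been computed from the braid monodromy in this generality.

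We do this for **every reduced plane curve**, with no condition on the degrees, the genera or the singularities of its components. Put
$$\nu=(d-1)^2-\mu(C).$$
We give a presentation of $\pi_1(B_C)$ and a closed formula for $\iota_*$ (Theorem 4.1), and explicit normal generators of the kernel (Theorem 4.5). The kernel can always be normally generated by $\nu$ elements. This number is optimal for every line arrangement, and in the affine setting it is optimal for every curve transverse to the line at infinity (Theorem 4.7).

Reading the image of a cycle from the arcs passing over it is an idea of [FGM]. Their treatment of the kernel relies on a line of the arrangement, near which a whole fiber of the projection lies in $B_C$. A general curve has no such fiber. We replace it by paths in $B_C$ that are found by a finite computation in a free group (Proposition 4.4).

Two further questions are natural. The first is whether Hironaka's theorem holds for curves. We prove it, with a formula for the graph, for all affine line arrangements with a singular point, and for curves that contain a line and are transverse at infinity. For the other transverse curves we obtain two slightly weaker statements (Theorem 4.8). We do not prove the full statement for them, but a counterexample would disprove the Andrews–Curtis conjecture. The second question is whether $\iota_*$ determines the pair $(\mathbb{CP}^2,C)$. It does not (Theorem 5.2). We leave this question open for line arrangements.

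Section 2 constructs $B_C$ and presents its group. Section 3 gives two cell structures on the complement relative to the boundary. Section 4 contains the main results, and Section 5 treats a pair of sextics. The conic $x^2+y^2=1$ serves as a running example.

## 2. The boundary manifold

Paths are composed from left to right. Let $f\in\mathbb C[x,y]$ be a reduced polynomial of degree $n\ge1$ in which $y^n$ appears. Let $Z=\{f=0\}\subset\mathbb C^2$, let $\overline Z$ be its closure, and let $L_\infty$ be the line at infinity. We treat two positions together:

* **(I)** $C=\overline Z$, and $L_\infty$ is transverse to $C$. Here $d=n$.
* **(II)** $C=\overline Z\cup L_\infty$, with no transversality assumption. Here $d=n+1$.

Every reduced curve can be put in position (I). Every curve of degree at least two that contains a line can be put in position (II), which is the one used in [FGM].

### 2.1. Braids and words

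We fix conventions for Artin's action. Let $\Delta\subset\mathbb C$ be a closed square with sides parallel to the axes. Its *top point* is the midpoint of its upper side. Take $n$ interior points with distinct real parts, numbered from left to right, and remove an open disc of small radius $\eta$ around each.

Let $v_i$ be the highest point of the $i$-th circle, and let $a_i$ be this circle, run counterclockwise from $v_i$. The *tail* $t_i$ starts at the top point, follows the upper side, and goes straight down to $v_i$. The loops $\alpha_i=t_ia_it_i^{-1}$ form a basis of the free group $\mathbb F_n$ of the punctured square.

A motion between two such configurations defines a braid $b$. The strand starting in position $i$ ends in position $i^b$. The *pushed strand* $\varsigma_i$ is the path followed by the highest point of the circle around it. Let $\sigma_j$ be the counterclockwise exchange of the points $j$ and $j+1$. Put
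$$w_j(\sigma_j)=\alpha_{j+1},\qquad w_{j+1}(\sigma_j^{-1})=\alpha_j^{-1},$$
and $w_i(\sigma_j^{\pm1})=1$ in all other cases. Define words $w_i(b)\in\mathbb F_n$ and automorphisms $\phi_b$ by
$$\phi_b(\alpha_{i^b})=w_i(b)^{-1}\alpha_i\,w_i(b),\qquad w_i(bb')=w_i(b)\,\phi_b\big(w_{i^b}(b')\big).\tag{1}$$
Thus $w_i(b)$ is the signed product, along the strand $i$, of the Wirtinger–Arvola labels [Ar] of the arcs passing over it.

**Lemma 2.1.** *Let $h$ be the path followed by the top point during the motion, and denote final objects by primes. In the space swept out by the punctured square,*
$$t_i\,\varsigma_i\simeq w_i(b)\,h\,t'_{i^b},\qquad h\,\alpha'_j\,h^{-1}\simeq\phi_b(\alpha_j).$$
*In particular, $w_i(b)$ depends only on the braid $b$.*

*Proof.* The first formula implies the second, because $a_i\varsigma_i\simeq\varsigma_ia'_{i^b}$. By (1), if both formulas hold for two motions, they hold for their product. So it suffices to consider one crossing.

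During a crossing, every tail varies continuously except that of the point passing below. For $\sigma_j$ this is the point $j$, and its tail jumps from the left to the right of the point $j+1$. The tail before the jump, followed by the inverse of the tail after it, is the counterclockwise loop $\alpha_{j+1}$. For $\sigma_j^{-1}$, the tail of the point $j+1$ jumps from the right to the left of the point $j$, which gives $\alpha_j^{-1}$. ∎

**Lemma 2.2.** *Consider a closed motion with braid $\beta$, parametrized by the boundary of a disc $D'$. Let $S$ be the sphere $\partial(D'\times\Delta)$ minus the open tubes around the strands. Then*
$$\pi_1(S)=\langle\alpha_1,\dots,\alpha_n\mid\alpha_j=\phi_\beta(\alpha_j)\ \text{for all } j\rangle,$$
*and $t_j\varsigma_jt_{j^\beta}^{-1}=w_j(\beta)$ in this group.*

*Proof.* The part of $S$ above $\partial D'$ is a mapping torus. Its group is generated by $h$ and the $\alpha_j$, with the relations $h\alpha_jh^{-1}=\phi_\beta(\alpha_j)$. The solid torus $D'\times\partial\Delta$ kills $h$. Now apply Lemma 2.1. ∎

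### 2.2. Wiring graph

Let $x_1,\dots,x_q$ be the values of $x$ for which $f(x,\cdot)$ has a multiple root. Let $\mathcal P$ be the set of all points of $Z$ above them. For $P=(x_k,y_P)\in\mathcal P$, let $m_P\geq1$ be the multiplicity of the root $y_P$. Choose:

* a disc $D=\{|x|\le R\}$ with the $x_k$ in its interior, and a square $\Delta$ whose interior contains all roots above $D$;
* small squares $\Delta_P$ centered at the $y_P$, and then small disjoint discs $D_k$ around the $x_k$, so that for $x\in D_k$ exactly $m_P$ roots lie in the interior of $\Delta_P$;
* points $x_0\in\partial D$ and $x_k'\in\partial D_k$, and simple paths $\gamma_k$ from $x_0$ to $x'_k$ in $D$, otherwise disjoint from each other and from the discs.

Number the paths so that the loops $\delta_k=\gamma_k\,\partial D_k\,\gamma_k^{-1}$ have product $\partial D$. These loops form a basis of $\Lambda=\pi_1(\mathbb C\setminus\{x_1,\dots,x_q\},x_0)$.

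After a generic rotation of the coordinate $y$, we can arrange that the roots above $x_0$ and above each $x'_k$ have distinct real parts. We can also arrange that the squares above a given $x_k$ have disjoint real projections. The roots above $x'_k$ then form consecutive *blocks*, one for each $P$ above $x_k$.

Let $b_k$ be the braid above $\gamma_k$, and $\beta_k$ the braid above $\partial D_k$. In $\beta_k$, strands of different blocks do not cross. The braid monodromy is the homomorphism on $\Lambda$ given by $\beta(\delta_k)=b_k\beta_kb_k^{-1}$. We write $i^\delta$ for $i^{\beta(\delta)}$, and
$$w_{k,i}=w_i(b_k).$$

**Definition 2.3.** The *wiring graph* $\Gamma$ has vertices $v_1,\dots,v_n$ and $u_P$ for $P\in\mathcal P$. For all $k$ and $i$ it has an edge $(k,i)$ from $v_i$ to $u_P$, where $P$ is the point above $x_k$ whose block contains $i^{b_k}$.

This graph is the preimage in $Z$ of the paths $\gamma_k$, extended to the points $x_k$. It is therefore a deformation retract of $Z$, and $\chi(Z)=n-\sum(m_P-1)$. Recall that $\chi(C)=3d-d^2+\mu(C)$, see [Di]. Since $\chi(Z)=\chi(C)-d$ in case (I) and $\chi(Z)=\chi(C)-2$ in case (II), we get
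$$\sum_{P\in\mathcal P}(m_P-1)=\begin{cases}\nu+d-1&\text{in case (I)},\\ \nu&\text{in case (II)}.\end{cases}\tag{2}$$
In case (I), $Z$ is connected and $\pi_1(Z)$ is free of rank $\nu$.

### 2.3. Construction of $B_C$

Put $D^\circ=D\setminus\bigcup\operatorname{int}D_k$. Let $N$ be the union of the polydiscs $D_k\times\Delta_P$ and of the closed discs of radius $\eta$ around the roots above $D^\circ$. In each polydisc the curve is a cone, so $N$ is a regular neighborhood of $Z$ in $D\times\Delta$.

Let $E_Z$ be the closure of $(D\times\Delta)\setminus N$. It is a deformation retract of $\mathbb C^2\setminus Z$. Its base point $*$ is the top point above $x_0$. The *affine boundary manifold* is $M=N\cap E_Z$. It consists of the boundary of the tubes above $D^\circ$, and of the manifolds $S_P\subset\partial(D_k\times\Delta_P)$ of Lemma 2.2. We denote by $p:M\to\Gamma$ the restriction of a deformation retraction $N\to\Gamma$.

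In case (I), use the coordinates $(1/x,\,y/x)$ near $L_\infty$. Above $|x|\ge R$, infinity included, $C$ consists of $n$ disjoint discs $y=y_i(x)$. Adding to $N$ the tubes $|y-y_i(x)|\le\eta|x|/R$ around these discs gives a regular neighborhood $\overline N$ of $C$. So $B_C$ is the union of $M$ and $n$ solid tori.

In case (II), the pair $(\mathbb C^2,Z)$ is a product outside $D\times\Delta$, and we may take $E_C=E_Z$. So $B_C=M\cup S_\infty$, where $S_\infty\subset\partial(D\times\Delta)$ is the manifold of Lemma 2.2 for the braid $\beta(\partial D)$.

### 2.4. Fundamental group of $B_C$

From now on, $v_i$, $a_i$, $t_i$ and $\alpha_i$ refer to the fiber above $x_0$, and $u_P$ is the top point of $\Delta_P$ above $x_k'$. Let $\Pi(M)$ and $\Pi(B_C)$ be the fundamental groupoids on the points $v_i$ and $u_P$. In case (II), we add $*$ to the base points of $B_C$. A presentation of a connected groupoid gives one of its fundamental group: set the generators in a maximal tree equal to $1$.

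Let $e_{k,i}$ be the path in $M$ from $v_i$ to $u_P$ that follows the pushed strand above $\gamma_k$ and then goes back along the tail in $\Delta_P$. It projects to the edge $(k,i)$. Put
$$a_{k,j}=e_{k,i}^{-1}\,a_i\,e_{k,i},\qquad\text{where } j=i^{b_k}.$$
These are the standard meridians of the squares $\Delta_P$.

For $\delta\in\Lambda$, let $g_{\delta,i}$ be the pushed strand above $\delta$, from $v_i$ to $v_{i^\delta}$. Lemma 2.2, applied to $S_P$, gives in $\Pi(M)$
$$g_{\delta_k,i}=e_{k,i}\cdot w_{i^{b_k}}(\beta_k)(a_{k,1},\dots,a_{k,n})\cdot e_{k,i^{\delta_k}}^{-1}.\tag{3}$$
The middle word involves only the letters of one block. Since $g_{\delta\delta',i}=g_{\delta,i}\,g_{\delta',i^\delta}$, formula (3) expresses every $g_{\delta,i}$ in terms of the $a_i$ and $e_{k,i}$. Put $\ell_i=g_{\partial D,i}$.

**Proposition 2.4.** *The groupoid $\Pi(M)$ is presented by the generators $a_i$, $e_{k,i}$ and the relations*
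$$a_i\,g_{\delta_k,i}=g_{\delta_k,i}\,a_{i^{\delta_k}}.\tag{R1}$$
*In case (I), a presentation of $\Pi(B_C)$ is obtained by adding the relations*
$$\ell_i\,a_i=1.\tag{R2}$$
*In case (II), it is obtained by adding the generators $t_i$ and the relations*
$$t_i\,\ell_i\,t_{i^{\partial D}}^{-1}=w_i(\beta(\partial D)),\qquad\text{where }\alpha_j=t_ja_jt_j^{-1}.\tag{R3}$$

*Proof.* Let $T=\bigcup(\gamma_k\cup D_k)$. The tubes form a fiber bundle over $D^\circ$, so $M$ deformation retracts onto its part above $T$. This part consists of $n$ copies of $(\bigcup\gamma_k)\times S^1$, glued along circles to the $S_P$.

Apply van Kampen's theorem for groupoids [Br]. The gluings identify the generators of $\pi_1(S_P)$ with the $a_{k,j}$. The remaining relations are those of Lemma 2.2:
$$a_{k,j^{\beta_k}}=w_j(\beta_k)^{-1}\,a_{k,j}\,w_j(\beta_k),$$
with the words read in the letters $a_{k,\bullet}$. By (3), they are equivalent to (R1).

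In case (I), a meridian disc of the $i$-th solid torus is given by $y=y_i(x)+cx$, where $c$ is a constant of modulus $\eta/R$. As $x$ runs along $\partial D$, the offset $cx$ makes one positive turn, while the offset of $\ell_i$ is constant. So the boundary of this disc is $\ell_ia_i$.

In case (II), $M$ and $S_\infty$ meet along tori whose groupoid is generated by the $a_i$ and $\ell_i$. By Lemma 2.2 the gluing gives (R3). The relations of $\pi_1(S_\infty)$ follow from (R1) and (R3). ∎

**Remark 2.5.** The relations (R3) do not appear in the presentation of the boundary group printed in [FGM], but they are needed. For a triangle of lines, put $c=t_1e_{1,1}e_{1,2}^{-1}t_2^{-1}$, with $b_1=1$. Then (R1) only says that $\alpha_1$ commutes with $c\alpha_2c^{-1}$. With (R3) one gets $\mathbb Z^3$, as expected for $B_C=T^3$.

**Example 2.6.** For the conic we can take $b_1=b_2=1$ and $\beta_1=\beta_2=\sigma_1$. Put $c_k=e_{k,1}e_{k,2}^{-1}$ and $c=c_1c_2^{-1}$. Then $g_{\delta_k,1}=c_ka_2$ and $g_{\delta_k,2}=c_k^{-1}$. The relations (R1) read $a_1c_k=c_ka_2$, and (R2) gives $c=a_1^{-2}=a_1^2$. Hence $\pi_1(B_C)=\mathbb Z/4$.

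## 3. The complement

### 3.1. Cells from the wiring graph

The next statement is a relative form of A. Libgober's description of the complement [Li]. For $P$ above $x_k$, let $t_P$ be the path in $E_Z$ that follows the top point above $\gamma_k$, then the upper side of $\Delta$, and then goes straight down to $u_P$.

**Proposition 3.1.** *Let $Y$ be obtained from $M$ by adding a vertex $*$, the 1-cells $t_i$ and $t_P$, and for each edge $(k,i)$ from $v_i$ to $u_P$ a 2-cell attached along*
$$w_{k,i}^{-1}\;t_i\,e_{k,i}\,t_P^{-1},\qquad\text{where }\alpha_j=t_ja_jt_j^{-1}.$$
*Then $E_Z$ is homotopy equivalent to $Y$ relative to $M$.*

*Proof.* As above, the pair $(E_Z,M)$ deformation retracts onto its part above $T$. We examine the three kinds of pieces.

The fiber above $x_0$ retracts onto its $n$ circles and their tails.

The part above $D_k$ is the union of the $S_P$ with $D_k\times(\Delta\setminus\bigcup\operatorname{int}\Delta_P)$. It retracts onto the union of the $S_P$ and of the paths joining the top point above $x_k'$ to the points $u_P$. In this part, each tail of $\Delta$ is homotopic to one of these paths followed by a tail of $\Delta_P$.

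The part above $\gamma_k$ is the product of the fiber above $x'_k$ with an interval. Relative to its two ends and to $M$, it is obtained up to homotopy by attaching one 1-cell, the path of the top point, and $n$ 2-cells, the products of the tails with the interval. Lemma 2.1 shows that these 2-cells are attached along the stated loops. Collapsing the paths of the top point gives $Y$. ∎

**Corollary 3.2.** *The group $\pi_1(E_Z,*)$ is generated by $\alpha_1,\dots,\alpha_n$. Defining relations are obtained from (R1) by replacing $a_i$ with $\alpha_i$ and $e_{k,i}$ with $w_{k,i}$. In case (II), this group is $\pi_1(E_C)$. In case (I), $\pi_1(E_C)$ is its quotient by the loops $\ell_ia_i$.*

*Proof.* The first assertions follow from Propositions 2.4 and 3.1. In case (I), each $\ell_ia_i$ is the inverse of a meridian of $L_\infty$, and putting this line back kills exactly the normal closure of a meridian. ∎

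The relations read $\phi_{b_k\beta_k}(\alpha_j)=\phi_{b_k}(\alpha_j)$, so we recover the Zariski–van Kampen presentation.

### 3.2. Cells from vanishing cycles

The second cell structure comes from classical Picard–Lefschetz theory. The number $\nu$ is the degree of the gradient map of $C$, which also counts the cells in the theorem of A. Dimca and S. Papadima [DP].

**Proposition 3.3.** *In case (I), $E_Z$ is obtained from $M$, up to homotopy relative to $M$, by attaching 2-cells along $\nu$ loops $z_1,\dots,z_\nu$. The loops $p(z_j)$ normally generate $\pi_1(\Gamma)$, and their classes form a basis of $H_1(\Gamma)$.*

*Proof.* The case $d=1$ is trivial, so let $d\geq2$. The leading form of $f$ has no multiple factor. Hence $f_x$ and $f_y$ have no common zero at infinity, and by Bézout's theorem the Milnor numbers of the critical points of $f$ add up to $(d-1)^2$. Those of the critical points outside $Z$ add up to $\nu$.

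For the same reason, the discriminant of $f-t$ with respect to $y$ has degree $d(d-1)$ in $x$, with leading coefficient independent of $t$. Take $A$ larger than the moduli of all critical values. After enlarging $R$, we have $f_y\ne0$ wherever $|f|\le A$ and $|x|\ge R$.

Thus $f$ is proper on $V=\{|x|\le R,\ |f|\le A\}$ and is a submersion on its face $|x|=R$. Enlarging $A$ and $R$ further does not change the homotopy types of $V$ and $V\setminus Z$. So $V$ is contractible and $V\setminus Z\simeq\mathbb C^2\setminus Z$.

For small $\varepsilon$, the set $V\cap\{|f|\le\varepsilon\}$ is a regular neighborhood of $Z\cap V$, and we may use it in place of $N$, see [Du]. Then $V\cap\{|f|\ge\varepsilon\}$ is obtained from $V\cap\{|f|=\varepsilon\}$ by coning off the Milnor fiber of each critical point outside $Z$. This amounts to attaching $\nu$ 2-cells. Attaching the same cells to $N\simeq\Gamma$ gives the contractible space $V$, which proves the last assertion. ∎

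## 4. The inclusion map

Each base point $o$ of $\Pi(B_C)$ is joined to $*$ by a preferred path $t_o$ in $E_C$, namely $t_i$, $t_P$ or the constant path. For a path $c$ in $B_C$ from $o$ to $o'$, put
$$\iota_*(c)=t_o\,c\,t_{o'}^{-1}\in\pi_1(E_C,*).$$
On loops, this is the homomorphism induced by the inclusion. We first compute it. We then lift the meridians $\alpha_i$ to $\pi_1(B_C)$, and use these lifts to find the kernel.

### 4.1. Inclusion map

**Theorem 4.1.** *Let $C$ be any reduced plane curve, in position (I) or (II). In the presentations of Proposition 2.4 and Corollary 3.2, the inclusion of $B_C$ in $E_C$ induces*
$$\iota_*:\quad a_i\longmapsto\alpha_i,\qquad e_{k,i}\longmapsto w_i(b_k),$$
*together with $t_i\mapsto1$ in case (II).*

*Proof.* The images of $a_i$ and $t_i$ are given by the definitions. The 2-cell $(k,i)$ of Proposition 3.1 shows that $t_ie_{k,i}t_P^{-1}=w_{k,i}$. ∎

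**Remark 4.2.** Let $C$ be a line arrangement in position (II), and suppose that the lines $i$ and $j$ meet above $x_k$. The loop $t_ie_{k,i}e_{k,j}^{-1}t_j^{-1}$ runs along $L_\infty$ and these two lines, and its image is $w_{k,i}w_{k,j}^{-1}$. Up to conventions, this is the main theorem of [FGM]. Their correction terms come from the half twists that $b_k$ acquires when $\gamma_k$ passes the earlier singular values.

### 4.2. Connecting paths

**Definition 4.3.** A system of *connecting paths* consists of a base point $o$ of $\Pi(B_C)$ and paths $\tau_i$ in $B_C$ from $o$ to $v_i$ such that $\iota_*(\tau_i)=1$.

In case (II), we take $o=*$ and $\tau_i=t_i$. In case (I), we take $o=v_1$ and $\tau_1$ constant, and we must construct the other paths.

Let $\delta\in\Lambda$, let $1\le k\le q$, and put $b=\beta(\delta)b_k$. Suppose that $i^b$ and $j^b$ lie in the same block above $x_k$. The path
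$$c=g_{\delta,i}\;e_{k,i^\delta}\;e_{k,j^\delta}^{-1}\;g_{\delta,j}^{-1}$$
from $v_i$ to $v_j$ is called a *vanishing arc*. Its *label* is
$$\omega(c)=w_i(b)\,w_j(b)^{-1}\in\mathbb F_n.$$
Put $\omega(a_i)=\alpha_i$, and extend $\omega$ multiplicatively to composable products.

**Proposition 4.4.** *In case (I), for each $i$ there is a product $\tau_i$ of vanishing arcs and loops $a_j^{\pm1}$, going from $v_1$ to $v_i$, whose label is trivial in the free group $\mathbb F_n$. Any such products are connecting paths.*

*Proof.* Let $X$ be the complement in $\mathbb C^2$ of $Z$ and of the lines $x=x_k$. It is a fiber bundle over the aspherical space $\mathbb C\setminus\{x_1,\dots,x_q\}$. Let $\Pi_0$ be the groupoid of the fiber above $x_0$ on the points $v_i$. It embeds in the groupoid of $X$, as the set of classes of paths projecting to $1\in\Lambda$.

Let $M^\circ\subset X$ be the part of $M$ above $D^\circ$. In this proof, $g_{\delta,i}$ denotes the actual pushed strand, which lies in $M^\circ$. By Lemma 2.1, a vanishing arc $c$ from $v_i$ to $v_j$ is homotopic in $X$ to $t_i^{-1}\omega(c)\,t_j$. This gives $\iota_*(c)=\omega(c)$, and proves the last assertion.

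Let $\mathcal V\subset\Pi_0$ be the subgroupoid generated by the vanishing arcs and the $a_j$. It remains to show that $t_1^{-1}t_i\in\mathcal V$.

We use the following form of the Zariski–Lefschetz theorem: if $X$ is a non-empty Zariski open subset of $\mathbb{CP}^2$ and $C'$ is a general curve of degree $d$, then $C'\cap X$ is connected and $\pi_1(C'\cap X)\to\pi_1(X)$ is onto. This is [FL, Theorem 1.1] applied to the Veronese embedding. Choose $C'$ so close to $C$ that it lies in $\overline N$. It follows that the connected set $\overline N\cap X$ carries the whole group $\pi_1(X)$.

The set $\overline N\cap X$ deformation retracts onto $M^\circ$. Indeed, its parts above $D_k\setminus\{x_k\}$ and above $|x|\ge R$ are fiber bundles, so they retract onto their parts above $\partial D_k$ and $\partial D$. The punctured tubes then retract onto their boundaries. Hence $t_1^{-1}t_i$ is homotopic in $X$ to a path in $M^\circ$.

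The piece of $M^\circ$ in $\partial D_k\times\Delta_P$ is a bundle over a circle with connected fiber. The groupoid of this fiber is generated by the small circles and by the paths made of two tails. Therefore the groupoid of $M^\circ$ on the points $v_j$ is generated by the $a_j$, the $g_{\delta_k,j}$ and the vanishing arcs with $\delta=1$.

Now $\mathcal V$ is stable under conjugation by pushed strands. Namely, $g_{\delta,j}\,a_{j^\delta}\,g_{\delta,j}^{-1}=a_j$, and if $c$ is a vanishing arc from $v_{j^\delta}$ to $v_{l^\delta}$, then $g_{\delta,j}\,c\,g_{\delta,l}^{-1}$ is again a vanishing arc. So in any product of the generators we can move all pushed strands to the right. This gives
$$t_1^{-1}t_i=\tau\,g_{\delta,j}\quad\text{in }X,\qquad\text{with }\tau\in\mathcal V.$$
Projecting to $\Lambda$ shows that $\delta=1$. Thus $t_1^{-1}t_i\in\mathcal V$. ∎

The paths $\tau_i$ can therefore be found from the braids $b_k$ and $\beta_k$ alone. One lists the vanishing arcs by increasing length of $\delta$, and applies Stallings foldings [St] to the labeled graph formed by these arcs and the $a_j$, until the vertices $v_i$ are identified. Proposition 4.4 says that this procedure stops. It requires no solution of the word problem in $\pi_1(E_C)$. Formula (3) then expresses the $\tau_i$ in the generators of $\Pi(B_C)$.

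### 4.3. Exact sequence

Fix connecting paths as above, and define
$$\rho:\mathbb F_n\longrightarrow\pi_1(B_C,o),\qquad\rho(\alpha_i)=\tau_i\,a_i\,\tau_i^{-1}.$$
For $P$ above $x_k$, let $I_P$ be the set of the $m_P$ indices $i$ such that the edge $(k,i)$ ends at $u_P$, and let $j=\min I_P$. For $i\in I_P\setminus\{j\}$, put
$$r_{P,i}=\tau_i\,e_{k,i}\,e_{k,j}^{-1}\,\tau_j^{-1}\cdot\rho\big(w_{k,j}\,w_{k,i}^{-1}\big).$$

**Theorem 4.5.** *For every reduced plane curve $C$, the sequence*
$$1\longrightarrow K\longrightarrow\pi_1(B_C,o)\xrightarrow{\ \iota_*\ }\pi_1(E_C,*)\longrightarrow1$$
*is exact, where $K$ is the normal closure of the elements $r_{P,i}$. There are $\nu+d-1$ of these elements in case (I), and $\nu$ in case (II).*

*Proof.* The count is formula (2). We have $\iota_*\rho(\alpha_i)=\alpha_i$, so $\iota_*$ is onto. By Theorem 4.1, $\iota_*(r_{P,i})=1$.

It remains to show that $\ker\iota_*\subset K$. Let $Q=\pi_1(B_C,o)/K$. Join $o$ to itself by the constant path, to $v_i$ by $\tau_i$, and to $u_P$ by
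$$\tau_P=\rho(w_{k,j})^{-1}\,\tau_j\,e_{k,j},\qquad j=\min I_P.$$
Closing up paths by means of these defines a morphism $\Theta:\Pi(B_C)\to Q$, which is the quotient map on $\pi_1(B_C,o)$. It satisfies
$$\Theta(a_i)=\rho(\alpha_i),\qquad\Theta(e_{k,i})=\rho(w_{k,i}).$$
The second equality holds by definition for $i=j$, and follows from $r_{P,i}=1$ for the other $i\in I_P$. In case (II) we also have $\Theta(t_i)=1$.

Consider $\Theta$ on $\Pi(M)$, and send the 1-cells $t_i$ and $t_P$ of the complex $Y$ to $1$. By the displayed equalities, the boundary of each 2-cell of Proposition 3.1 is sent to $1$. We obtain a homomorphism $\psi:\pi_1(E_Z)\to Q$. In case (I), it kills the loops $\ell_ia_i$, because they are trivial in $B_C$. By Corollary 3.2, $\psi$ is thus defined on $\pi_1(E_C)$ in both cases.

By construction $\psi\circ\iota_*=\Theta$ on all generators of $\Pi(B_C)$. Hence $\ker\iota_*\subset K$. ∎

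**Example 4.6.** For the conic, the vanishing arc $c_1$ has trivial label, so we take $\tau_2=c_1$. One relator is trivial, and the other is conjugate to $c^{\pm1}=a_1^{2}$. The sequence is $1\to\mathbb Z/2\to\mathbb Z/4\to\mathbb Z/2\to1$.

**Theorem 4.7.** *Let $C$ be a reduced curve of degree $d$ with $r$ irreducible components.*

1. *In position (I), the least number of normal generators of the kernel of $\pi_1(M)\to\pi_1(\mathbb C^2\setminus Z)$ is exactly $\nu$.*
2. *The least number of normal generators of $K$ lies between $\nu-(d-r)$ and $\nu$. For a line arrangement it equals $\nu$, so the list of Theorem 4.5 in position (II) is as short as possible.*

*Proof.* By Proposition 3.3, the loops $z_j$ normally generate the first kernel. The groups $\pi_1(B_C)$ and $\pi_1(E_C)$ are the quotients of $\pi_1(M)$ and $\pi_1(E_Z)$ by the same loops $\ell_ia_i$. So the $z_j$ also normally generate $K$.

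Since $\iota_*$ is onto, the classes of any normal generators of $K$ generate the kernel of $H_1(B_C)\to H_1(E_C)$. By Mayer–Vietoris, $H_1(B_C)\to H_1(\overline N)\oplus H_1(E_C)$ is onto. Hence this kernel maps onto $H_1(\overline N)=H_1(C)$, whose rank is
$$1+r-\chi(C)=\nu-(d-r).$$
The same argument for $N\cup E_Z$ gives the lower bound $b_1(Z)=\nu$ in the first assertion. ∎

### 4.4. Homotopy type of the complement

Any map $s:\Gamma\to M$ is homotopic to an embedding, for which $M/s(\Gamma)$ has the homotopy type of the mapping cone. We call $s$ a *section* if $p\circ s$ is homotopic to the identity.

In this subsection we also allow $Z$ to be the union of a curve as in Section 2 with finitely many vertical lines. We add the abscissas of these lines to the list of the $x_k$. Above such an $x_k$ we use a single block, with square $\Delta$, and a single vertex of $\Gamma$. The corresponding piece of $M$ is $\partial D_k\times\Delta$ minus the open tubes, and this is also the whole part of $E_Z$ above $D_k$. With these conventions, $\Gamma\simeq Z$, and Proposition 3.1 holds with the same proof.

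**Theorem 4.8.**

1. *Suppose that $Z$ contains the vertical line $x=x_1$. Move $x_0$ next to $x_1'$, so that $b_1=1$. Put $\tau_i=e_{1,i}^{-1}$ and $\rho(\alpha_i)=\tau_ia_i\tau_i^{-1}$. Then*
$$s(k,i)=\tau_i^{-1}\,\rho(w_{k,i})^{-1}\,\tau_i\,e_{k,i}$$
*defines a section, and $\mathbb C^2\setminus Z\simeq M/s(\Gamma)$.*
2. *Let $Z$ be any reduced curve transverse to $L_\infty$. There is an embedding $s:\Gamma\to M$ such that $p\circ s$ is the identity on homology and $\mathbb C^2\setminus Z\simeq M/s(\Gamma)$.*
3. *For the same curves, there are a section $s'$ and a map $M/s'(\Gamma)\to\mathbb C^2\setminus Z$ that induces an isomorphism on homology for every local system on $\mathbb C^2\setminus Z$.*

After a linear change of coordinates, the first assertion applies to every affine line arrangement whose lines are not all parallel. It also applies to every curve transverse to $L_\infty$ that properly contains a line.

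*Proof.* (1) The position of $x_0$ on $\partial D$ played no role in Proposition 3.1, so we may move it. The map $p$ kills the loops $a_i$, hence the image of $\rho$. Thus $s$ is a section.

Let $u$ be the vertex of $\Gamma$ above $x_1$. In $Y$, the 2-cells $(1,i)$ give $t_i\simeq t_u\tau_i$. In the subcomplex containing only these 2-cells, we therefore have
$$w_{k,i}\simeq t_u\,\rho(w_{k,i})\,t_u^{-1}\simeq t_i\,\tau_i^{-1}\rho(w_{k,i})\,\tau_i\,t_i^{-1}.$$
So the attaching loop of each remaining cell $(k,i)$ is homotopic in this subcomplex to $t_i\,s(k,i)\,t_P^{-1}$. The cells $(1,i)$ are already attached in this way. Hence $Y$ is homotopy equivalent to the mapping cone of $s$.

(2) Let $\xi_1,\dots,\xi_\nu$ be a basis of $\pi_1(\Gamma)$. Replacing a loop $z_j$ of Proposition 3.3 by its inverse, by a conjugate, or by $z_jz_l$ with $l\ne j$ does not change the homotopy type relative to $M$. These moves realize all of $GL_\nu(\mathbb Z)$ on homology. We may thus assume that $p(z_j)$ is homologous to $\xi_j$. Define $s$ by $s(\xi_j)=z_j$.

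(3) Keep these loops $z_j$. Put $\pi=\pi_1(E_Z)$, and let $K_Z$ be the kernel of $\pi_1(M)\to\pi$. The map $p_*$ is onto and the $p(z_j)$ normally generate $\pi_1(\Gamma)$, so $p_*(K_Z)=\pi_1(\Gamma)$.

Write $\xi_j$ as a product of conjugates of the $p(z_l)^{\pm1}$. Lift each conjugating element to an element *of $K_Z$*, and let $s'(\xi_j)$ be the resulting product of conjugates of the $z_l^{\pm1}$. Then $s'$ is a section. Each $s'(\xi_j)$ bounds the corresponding product of 2-cells in $E_Z$. This defines a map from the mapping cone of $s'$ to $E_Z$, equal to the identity on $M$.

The module $H_2(E_Z,M;\mathbb Z\pi)$ is free on the $\nu$ cells, and the conjugating elements act trivially on it. In the chosen expression of $\xi_j$, the exponent sum of $p(z_l)$ is $1$ if $l=j$ and $0$ otherwise, as one sees in $H_1(\Gamma)$. So the $j$-th cell of the cone maps to the $j$-th basis vector. The map is thus an isomorphism on relative homology with coefficients in any $\mathbb Z\pi$-module. The five lemma concludes the proof. ∎

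**Remark 4.9.** For a curve containing no line, we do not know in general whether the map $s$ in (2) can be chosen to be a section. The presentation $\langle\xi_1,\dots,\xi_\nu\mid p(z_1),\dots,p(z_\nu)\rangle$ is a balanced presentation of the trivial group, and the moves used in (2) are lifts of the Andrews–Curtis moves [AC]. If such moves take the relators to $\xi_1,\dots,\xi_\nu$, their lifts give a section. A curve admitting no such section would therefore contradict the Andrews–Curtis conjecture.

## 5. The example of Shimada's sextics

Two curves $C$ and $C'$ have *equivalent inclusion maps* if there are a homeomorphism $\theta:(\overline N,C)\to(\overline N',C')$ of regular neighborhoods and an isomorphism $\varphi:\pi_1(E_C)\to\pi_1(E_{C'})$ such that $\varphi\circ\iota_*=\iota'_*\circ\theta_*$. For knots, the analogous data determine the embedding, by Waldhausen's theorem. We show that this fails for curves.

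**Proposition 5.1.** *Let $C$ and $C'$ be irreducible curves of degree $d$ whose exteriors have abelian fundamental groups. If the pairs $(\overline N,C)$ and $(\overline N',C')$ are homeomorphic, then the inclusion maps are equivalent.*

*Proof.* Both groups are cyclic of order $d$, generated by a meridian. By duality, $H_2(\overline N,B_C)=\mathbb Z$ and $H_1(\overline N,B_C)=0$. So if $a\in H_1(B_C)$ is the meridian, then
$$H_1(B_C)/\langle a\rangle=H_1(C),$$
and a homeomorphism $\theta_0$ of the pairs sends $a$ to a meridian, up to sign.

Identify both exterior groups with $\mathbb Z/d$ so that $\kappa=\iota_*$ and $\kappa'=\iota'_*\circ\theta_{0*}$ send $a$ to $1$. Then $\kappa-\kappa'$ factors through the free abelian group $H_1(C)$. It therefore lifts to a class $\lambda\in H^1(C;\mathbb Z)$. Represent $\lambda$ by a map $u:C\to S^1$ equal to $1$ on contractible neighborhoods of the singular points.

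Away from these neighborhoods, $\overline N$ is an oriented disc bundle over $C$. Rotating the disc above each point $z$ by $u(z)$ defines a homeomorphism $\theta_1$ of $(\overline N,C)$. It sends a class $c\in H_1(B_C)$ to $c+\lambda(c)\,a$. Hence
$$\kappa'\circ\theta_{1*}=\kappa'+\lambda=\kappa\pmod d,$$
and $\theta=\theta_0\circ\theta_1$ is the required homeomorphism. ∎

**Theorem 5.2.** *There are two irreducible sextics with equivalent inclusion maps whose embeddings in $\mathbb{CP}^2$ are not homeomorphic.*

*Proof.* Consider the two Galois conjugate real irreducible sextics with singularities $A_{16}+A_3$ constructed in [ACC]. I. Shimada [Sh] proved that they form a Zariski pair: their regular neighborhoods are homeomorphic as pairs, but their embeddings in $\mathbb{CP}^2$ are not. Both exteriors have fundamental group $\mathbb Z/6$, see [ACC] and [De, Theorem 1.2]. Proposition 5.1 applies. ∎
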